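\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tN}{\widetilde N}
\newcommand{\tq}{\tilde q}
\newcommand{\tx}{\tilde x}
\newcommand{\tpsi}{\tilde\psi}

\title{\bf A Chiral Non-Supersymmetric Duality\\
without the Double-Trace Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which large $N$ projections of Seiberg duality survive the
running of double-trace couplings. All supersymmetry breaking orbifolds
fail, including Schmaltz's chiral $SU(N)^3$ pair: the fixed points which
they inherit at the two ends of the conformal window are complex. When
orientation reversing projections are admitted, exactly one chiral pair
survives. It relates an $SU(N)$ theory with a symmetric and a conjugate
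antisymmetric fermion and flavor group $SU(F+4)\times SU(F-4)$ to an
$SU(F-N)$ theory. To all orders in perturbation theory its neutral
correlators equal those of supersymmetric QCD up to corrections of order
$1/N^2$. Its triangle anomalies match exactly at finite $N$, and its
weakly coupled fixed points are real and persist at large finite $N$.
\end{abstract}

\section{Introduction}

Seiberg duality \cite{seiberg} can be exported to theories without
supersymmetry by large $N$ equivalence. Schmaltz \cite{schmaltz} applied
one orbifold projection \cite{KS,BJ} to both electric and magnetic
supersymmetric QCD (SQCD). He obtained pairs of chiral quiver theories
whose neutral planar correlators are those of their parents. A brane
construction of the two-node case was given in \cite{AK}.

It has since become clear that equality of planar diagrams is not enough.
The symmetry which permutes the nodes of the quiver must remain unbroken
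\cite{KUY}. Moreover, scalar bilinears charged under this symmetry acquire
double-trace interactions at leading order in $N$ \cite{early}, and the
parent does not control their running. In non-supersymmetric orbifolds of
${\cal N}=4$ Yang-Mills theory the corresponding beta functions have no
real zeros \cite{DKR,PR}, while the orientifold daughter is free of the
problem \cite{liendo}.

For SQCD, Armoni, Isra\"el, Moraitis and Niarchos \cite{AIMN} argued from
a closed string tachyon that the two-node orbifold should be unstable.
They proposed a duality between orientifold theories \cite{ASV} instead,
and a symplectic version followed \cite{armoni}. These are the best
developed dual pairs of this kind. They are vector-like, and crosscap
diagrams separate them from SQCD at order $1/N$. To our knowledge the
double-trace couplings have not been computed for them or for the
orbifolds. Chiral non-supersymmetric dualities have been conjectured on
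other grounds, from antibranes \cite{HT} and from anomaly matching
\cite{KOT}.

In this paper we compute the double-trace flow for the whole family of
projections, and use it to find a chiral dual pair which survives. The
connected orbifold daughters of SQCD are cyclic quivers, which we call
necklaces. The orientifold daughters are necklaces folded by a reflection.
Call a daughter {\it viable} if, when its single-trace couplings follow
the weakly coupled trajectory of the parent, its double-trace couplings
have a real solution which stays of the order of the 't~Hooft coupling.
Our first result is a classification.

\medskip\noindent
{\bf I.} {\it A necklace or folded necklace with more than one gauge group
factor is not viable. This holds in the electric theory for $N\le F\le3N$,
in the magnetic theory for $\frac65N\le F\le\frac32N$, and at the
Banks-Zaks points of both. Those with a single gauge group factor are
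viable at weak coupling for all $F/N$. Exactly one of them is chiral.}
\medskip

This excludes every supersymmetry breaking pair of \cite{schmaltz,AK}, and
it shows that the pairs of \cite{AIMN,armoni} pass the test. The chiral
survivor has gauge group $SU(N)$ and global symmetry
$SU(F+4)\times SU(F-4)\times U(1)^3$. Its dual has gauge group $SU(F-N)$.
The fields are listed in (\ref{el}) and (\ref{mag}). For this pair we show:

\medskip\noindent
{\bf II.} {\it To all orders in perturbation theory, the neutral
correlators of the two theories equal those of electric and magnetic SQCD
with $F$ flavors up to relative corrections of order $1/N^2$. All triangle
anomalies of the continuous symmetries match exactly at finite $N$ and $F$.}

\medskip\noindent
{\bf III.} {\it At large finite $N$ the beta functions of all couplings
have a real zero near each end of the conformal window. At both ends
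exactly three symmetric couplings are relevant. For $F/N$ in an interval
just below $3/2$, an open set of magnetic couplings flows to the free
fixed point with a strictly positive quartic potential.}
\medskip

Statement II transfers Seiberg duality to the new pair, through
next-to-leading order in $1/N$. This last step has the same two inputs as
in \cite{schmaltz}: Seiberg duality itself, and the validity of the
diagrammatic $1/N$ counting at strong coupling. We prove neither. Our
viability test applies where one description is weakly coupled, so it does
not reach the middle of the conformal window. Duality of the non-neutral
sector and exact duality at finite $N$ remain conjectures, for which II and
III are evidence. Scalar masses must be tuned at finite $N$, and we set
them to zero throughout. At the finite $N$ Banks-Zaks points we establish
zeros of the beta functions but not absolute stability of the vacuum.

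The tensor fermions of our theory are familiar. A symmetric and a
conjugate antisymmetric tensor with eight excess flavors appear in the
supersymmetric dualities of \cite{ILS}. Armoni and Shifman \cite{AS}
observed that this fermion content is planar equivalent to
supersymmetric Yang-Mills theory. What we add is the flavored theory, its
dual, and its description as a ${\bf Z}_4$ projection, which is what
removes the $1/N$ terms.

Section 2 derives the double-trace flow and proves I. Section 3 defines
the ${\bf Z}_4$ projection and proves the first half of II. Section 4
presents the dual pair, matches its anomalies, and proves III.

\section{Double-trace couplings of large $N$ daughters}

We treat both sides of the duality together. The number of colors $N_c$ is
$N$ in the electric theory and $\tN=F-N$ in the magnetic one. The magnetic
superpotential is $y\Tr qM\tq$. Electric formulas follow by deleting the
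meson multiplet and setting $y=0$. We take $N_c$ large with
\begin{equation}
\rho=\frac F{N_c},\qquad b=\rho-3,\qquad
\alpha=\frac{g^2N_c}{16\pi^2},\qquad \zeta=\frac{y^2}{g^2}
\end{equation}
fixed. Put $t=\ln\mu$ and $d\tau=\alpha\,dt$. At one loop the parent obeys
\begin{equation}
\frac{d\alpha}{d\tau}=2b\alpha,\qquad
\frac{d\zeta}{d\tau}=2\zeta\,[(2\rho+1)\zeta-(\rho-1)] .
\end{equation}
The weakly coupled trajectories referred to in the introduction have
\begin{equation}\label{zeta}
\zeta=0\quad\mbox{(electric)},\qquad
\zeta=\frac{\rho-1}{2\rho+1}<\frac12\quad\mbox{(magnetic)} .
\end{equation}
They describe the ultraviolet of the electric theory for $\rho<3$, the
infrared of the magnetic theory for $\rho>3$, and the Banks-Zaks points
\cite{BZ} of both at $\rho=3-\epsilon$ with $\epsilon\ll1$. In each case
$\tau$ has an infinite range.

\subsection{\it Necklaces and folded necklaces}

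In \cite{schmaltz} a finite group acts on colors and flavors through its
regular representation, and on the R charge through a one-dimensional
representation $r$. The gauge nodes are the irreducible representations
$R_l$, with rank $d_lN_c$ and coupling $g^2/d_l$, where $d_l=\dim R_l$.
Gluinos join $R_l$ to $R_l\otimes r$. The daughter therefore splits into
decoupled cycles, all with the same $\alpha$, $\zeta$ and $\rho$. The length
of the cycle through the trivial representation is the order of $r$, which
exceeds one if supersymmetry is broken. Embedding the group in the other
$U(1)$'s only relabels flavor nodes.

It is thus enough to study a necklace of length $k$. It has color nodes
$c_j$ and flavor nodes $L_j,R_j$ with $j\in{\bf Z}_k$. Its matter fields
are matrices with the following row and column indices:
\begin{equation}
\begin{array}{llll}
\mbox{scalars:}&q_j\,(c_j,L_j)&\tq_j\,(R_j,c_j)&M_j\,(L_{j-1},R_{j+1})\\[2pt]
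\mbox{fermions:}&\psi_j\,(c_{j+1},L_j)&\tpsi_j\,(R_{j+1},c_j)&
\chi_j\,(L_j,R_{j+1})\qquad\lambda_j\,(c_j,c_{j+1}) .
\end{array}
\end{equation}
The Yukawa couplings are
\begin{equation}\label{yuk}
\sum_j\Tr\left[g\,q_j^\dagger\lambda_j\psi_j-g\,\tpsi_j\lambda_j\tq_{j+1}^\dagger
+y\,q_j\chi_j\tpsi_j+y\,\psi_j\chi_j\tq_{j+1}+y\,\psi_{j-1}M_j\tpsi_j\right]
+{\rm h.c.}
\end{equation}
Write $|P|^2=\Tr PP^\dagger$ and define the bilinears
\begin{equation}
x_j=|q_j|^2,\quad \tx_j=|\tq_j|^2,\quad m_j=|M_j|^2,\quad
s_j=x_j+\tx_j,\quad d_j=x_j-\tx_j .
\end{equation}
With ${\cal D}_j=q_jq_j^\dagger-\tq_j^\dagger\tq_j$ the potential is
\begin{align}
V&=\sum_j\Big[\frac{g^2}4\Tr{\cal D}_j^2
+y^2\big(|\tq_jq_j|^2+|q_{j-1}M_j|^2+|M_j\tq_{j+1}|^2\big)\Big]+W,\nonumber\\
W&=-\frac{g^2}{4N_c}\sum_jd_j^2+U .\label{pot}
\end{align}
The first term of $W$ belongs to the $SU(N_c)$ D-term. The extra
double-trace potential $U$ is a quadratic form in $x_j,\tx_j,m_j$. The
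projection sets $U=0$, but renormalization does not respect this. At large
$N_c$, $U$ does not affect the running of single-trace couplings \cite{PR}.

A folded necklace is obtained by imposing invariance under charge
conjugation combined with a reflection $j\to c-j$, and halving the action.
On bilinears this imposes
\begin{equation}\label{fold}
x_j=\tx_{c-j},\qquad m_j=m_{c-j} .
\end{equation}
A color node fixed by the reflection becomes orthogonal or symplectic. A
gluino fixed by it becomes a symmetric or antisymmetric tensor. Flavor
ranks may be shifted by amounts of order one to cancel gauge anomalies.

\subsection{\it The one-loop flow}

In Landau gauge the potential runs according to \cite{CW,MV}
\begin{equation}\label{cw}
16\pi^2\frac{dV}{dt}=\frac12\left[\Tr{\cal M}_S^4
-2\Tr({\cal M}_F^\dagger{\cal M}_F)^2+3\Tr{\cal M}_V^4\right]
+16\pi^2\sum_i\gamma_i\,\phi_i\frac{\partial V}{\partial\phi_i}.
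\end{equation}
The mass matrices are those of real scalars, Weyl fermions and vectors in
a constant scalar background. The scalar anomalous dimensions are
\begin{equation}\label{gam}
16\pi^2\gamma_q=16\pi^2\gamma_{\tq}=y^2F-\tfrac12g^2N_c,\qquad
16\pi^2\gamma_M=y^2N_c .
\end{equation}

We need only the double-trace part of (\ref{cw}), which follows from two
rules. A diagonal block which acts on a matrix fluctuation as
$Z\to PZ+ZQ$ contributes $2\Tr P\Tr Q$ to the trace of the square. An
off-diagonal block $Z\to PZQ$, together with its adjoint, contributes
$2|P|^2|Q|^2$. Blocks which multiply from one side only give single
traces. A sum over $j$ is understood below.

{\it Vectors.} Here
$P=Q=\frac{g^2}2(q_jq_j^\dagger+\tq_j^\dagger\tq_j)$, so
$\Tr{\cal M}_V^4\to\frac12g^4s_j^2$.

{\it Fermions.} The blocks of ${\cal M}_F^\dagger{\cal M}_F$ obtained from
(\ref{yuk}) contribute
\begin{equation}
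\begin{array}{ll|ll}
\lambda_j&2g^4x_j\tx_{j+1}&\psi_j,\tpsi_j&2(g^2-y^2)^2x_j\tx_{j+1}\\
\chi_j&2y^4x_j\tx_{j+1}&\chi_j,\psi_{j-1}&2y^4x_jm_j\\
\psi_j&2y^2\tx_{j+1}(g^2x_j+y^2m_{j+1})&\chi_j,\tpsi_{j+1}&2y^4\tx_{j+1}m_{j+1}\\
\tpsi_j&2y^2x_j(g^2\tx_{j+1}+y^2m_j)&&
\end{array}
\end{equation}
with diagonal blocks on the left and off-diagonal ones on the right. The
two terms in the $\lambda,\chi$ block cancel, and the $\lambda,\psi$ and
$\lambda,\tpsi$ blocks are one-sided. The total is
\begin{equation}
\Tr({\cal M}_F^\dagger{\cal M}_F)^2\to4(g^4+y^4)\,x_j\tx_{j+1}+4y^4m_js_j .
\end{equation}

{\it Scalars.} Split ${\cal M}_S^2=A_D+A_F+B_D+B_F+C$. The pieces $A_D$
and $A_F$ come from squaring the first variations of the D-terms and
F-terms. The piece $B_F$ comes from the second variation of the F-terms,
and $C$ from the second derivatives of $W$ with respect to the bilinears.
Let $W_a$ be the first derivative with respect to the bilinear $a$. Then
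$B_D$ acts on $\delta q_j$, $\delta\tq_j$ and $\delta M_j$ as
$\frac{g^2}2{\cal D}_j+W_{x_j}$, $-\frac{g^2}2{\cal D}_j+W_{\tx_j}$ and
$W_{m_j}$.

The nonzero eigenvalues of $A_D$ are those of ${\cal M}_V^2$. Its diagonal
block on $\delta q_j$ is right multiplication by $\frac{g^2}2q_j^\dagger q_j$.
The corresponding block of $A_F$ is
$y^2(\tq_j^\dagger\tq_j\,\delta q_j+\delta q_j\,M_{j+1}M_{j+1}^\dagger)$, and
the other fields are analogous. To square $A_F=y^2K^\dagger K$, where $K$ is
the Jacobian of the F-terms, apply the two rules to $KK^\dagger$. Each F-term
$PQ$ gives $2|P|^2|Q|^2$, and each overlapping pair $PQ$, $QR$ gives
$2|P|^2|R|^2$. Including a factor of two for real components, we find
\begin{align}
\Tr A_D^2&\to\tfrac12g^4s_j^2,\nonumber\\
\Tr A_F^2&\to4y^4\left[x_j\tx_j+x_j\tx_{j+2}+s_j(m_{j+1}+m_{j-1})\right],\nonumber\\
\Tr B_D^2&\to2\textstyle\sum_an_aW_a^2+2g^2F\,d_j(W_{x_j}-W_{\tx_j}),\nonumber\\
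2\Tr A_DB_D&\to g^4d_j^2+2g^2N_c\,(x_jW_{x_j}+\tx_jW_{\tx_j}),\\
2\Tr A_FB_D&\to2g^2y^2d_j(m_{j+1}-m_{j-1})
+4y^2\big[W_{x_j}(F\tx_j+N_cm_{j+1})\nonumber\\
&\qquad+W_{\tx_j}(Fx_j+N_cm_{j-1})+W_{m_j}F(x_{j-1}+\tx_{j+1})\big].\nonumber
\end{align}
Here $n_a=N_cF$ for squarks and $n_a=F^2$ for mesons. The remaining terms
do not contribute. Those with $B_F$ are single traces. So is $\Tr A_DA_F$,
because $\tq_jq_j$ is gauge invariant and the other F-terms have only one
color index. Terms with $C$ are suppressed by $1/N_c^2$, since $C$ has
finite rank.

Now add these contributions and insert $W$ from (\ref{pot}). The $g^2y^2$
terms cancel. A term $\frac12(3-\rho)g^4d_j^2$ accounts for the running of
$g^2$ in $W$. What is left is
\begin{align}
16\pi^2\frac{dU}{dt}={}&\sum_an_aU_a^2
+2y^2\sum_j\big[U_{x_j}(Fs_j+N_cm_{j+1})+U_{\tx_j}(Fs_j+N_cm_{j-1})\nonumber\\
&\hspace{3.6cm}+U_{m_j}(Fx_{j-1}+F\tx_{j+1}+N_cm_j)\big]\nonumber\\
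&+\sum_j\big[4g^4x_j(\tx_j-\tx_{j+1})+2y^4x_j(\tx_j-2\tx_{j+1}+\tx_{j+2})\nonumber\\
&\hspace{3.6cm}+2y^4s_j(m_{j+1}-2m_j+m_{j-1})\big].\label{flowU}
\end{align}
For $k=1$ the last sum vanishes, so $U=0$ is preserved. Supersymmetry
requires this, and it checks the calculation.

Equation (\ref{flowU}) also governs folded necklaces. In a background
obeying (\ref{fold}), the trace over invariant fluctuations is half the
full trace plus half the trace with the reflection inserted. The latter
has a single index boundary, so it has no double-trace part. The folded
flow is therefore the restriction of (\ref{flowU}) to (\ref{fold}).

Collect the bilinears into a vector $\xi$ and write $U$ in terms of a real
symmetric matrix $h$:
\begin{equation}
\xi_j=\Big(\frac{x_j}{\sqrt{N_cF}},\frac{\tx_j}{\sqrt{N_cF}},\frac{m_j}F\Big),
\qquad U=4\pi^2\alpha\;\xi^Th\,\xi .
\end{equation}
Then (\ref{flowU}) becomes a matrix Riccati equation,
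\begin{equation}\label{ric}
\frac{dh}{d\tau}=(h+\Lambda)^2-D,\qquad
\Lambda=2\zeta\Gamma-b,\qquad D=\Lambda^2-\Sigma .
\end{equation}
On the Fourier mode $\xi_j\propto\omega^j$ with $\omega^k=1$,
\begin{equation}\label{GS}
\Gamma=\begin{pmatrix}\rho&\rho&\sqrt\rho\,\omega\\
\rho&\rho&\sqrt\rho\,\bar\omega\\
\sqrt\rho\,\bar\omega&\sqrt\rho\,\omega&1\end{pmatrix},\qquad
\begin{array}{l}
\Sigma_{12}=8\rho(1-\omega)+4\rho\zeta^2(1-\omega)^2,\\[4pt]
\Sigma_{13}=\Sigma_{23}=-4\rho^{3/2}\zeta^2|1-\omega|^2,
\end{array}
\end{equation}
and $\Sigma$ is Hermitian with zero diagonal. The matrix $D$ plays the role
of the discriminant of \cite{DKR}. Adding a term linear in $\xi$ to $U$
shows that the anomalous dimension matrix of the bilinears is
$\alpha(h+2\zeta\Gamma)$.

\subsection{\it Which daughters are viable}

Suppose that a real unit vector $e$ satisfies $e^TDe=-\delta<0$. Then
$z=e^T(h+\Lambda)e$ obeys
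\begin{equation}
\frac{dz}{d\tau}=|(h+\Lambda)e|^2+\delta\ \ge\ z^2+\delta .
\end{equation}
Every real solution diverges within an interval $\pi/\sqrt\delta$ of
$\tau$, in both directions. For bounded $h$, higher loops change the right
side by $O(\alpha)$, so they cannot produce a bounded solution. Such a
daughter is not viable.

Take $e_j\propto(1,1,0)\cos\theta(j-c/2)$ with $\theta\in2\pi{\bf Z}/k$,
and $c=0$ for an unfolded necklace. This vector satisfies (\ref{fold}). It
is made of the modes $\omega=e^{\pm i\theta}$ with polarization
$w=(1,1,0)/\sqrt2$, for which
\begin{equation}
|\Lambda w|^2=(4\rho\zeta-b)^2+8\rho\zeta^2\cos^2\theta,\qquad
w^\dagger\Sigma w=8\rho(1-\cos\theta)(1-\zeta^2\cos\theta).
\end{equation}
On either trajectory (\ref{zeta}) we have
$\zeta[(2\rho+1)\zeta-b]=2\zeta$, and therefore
\begin{equation}\label{test}
e^TDe=b^2+16\rho\zeta-8\rho(1+\zeta^2)(1-\cos\theta).
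\end{equation}
If $\cos\theta\le0$ this is at most $b^2-8\rho(1-\zeta)^2$. In the electric
theory the bound is $(\rho-3)^2-8\rho$, which is negative for
$1\le\rho\le3$. In the magnetic theory it is below $(\rho-3)^2-2\rho$,
which is negative for $3\le\rho\le6$, that is for
$\frac65N\le F\le\frac32N$. Both bounds remain negative at
$\rho=3-\epsilon$.

It remains to choose $\theta$ with $\cos\theta\le0$ and $e\ne0$.
\begin{itemize}
\item For odd $k\ge3$ take $\theta=\pi-\pi/k$.
\item For even $k$ and even $c$ take $\theta=\pi$.
\item For even $k\ge4$ and odd $c$ take $\theta=\pi-2\pi/k$.
\end{itemize}
The only cases left over are $k=1$, and $k=2$ folded with odd $c$. These
are precisely the daughters with a single gauge group factor.

For unfolded necklaces our choice has $\cos\theta\le-\frac12$. Then the
magnetic value of (\ref{test}) is below $(\rho-3)^2-7\rho$, which extends
the excluded range down to $F=\frac{12}{11}N$. For the $SU(N)^3$ example of
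\cite{schmaltz} at its electric Banks-Zaks point, $D$ has the eigenvalue
$-24\sqrt3$. A squark bilinear would have the complex dimension
$2\pm i(24\sqrt3)^{1/2}\alpha$.

We turn to the remaining cases. For $k=1$ we have $\Sigma=0$, so $h=0$ is a
solution. For $k=2$ with odd $c$ the same is true of the mode $\omega=1$.
In the mode $\omega=-1$, condition (\ref{fold}) removes the dangerous
polarization and keeps only $(1,-1,0)$. On this vector $\Gamma=0$ and
$\Sigma=-16\rho(1+\zeta^2)$. The corresponding coupling $h_d$ obeys
\begin{equation}\label{hd}
\frac{dh_d}{d\tau}=h_d^2-2b\,h_d-16\rho(1+\zeta^2),\qquad
h_d^*=b+\sqrt{b^2+16\rho(1+\zeta^2)}>0 .
\end{equation}
The zero $h_d^*$ is real, simple and infrared attractive for every $\rho$.
Being simple, it is only shifted by higher loops.

Folding $k=1$ gives an orthogonal or symplectic group, which has no complex
representations here. Folding $k=2$ with odd $c$ gives $SU(N_c)$ with one
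tensor gluino and one conjugate tensor gluino. If the two have the same
symmetry we obtain the vector-like theories of \cite{AIMN}, with the $U(1)$
ungauged. If they have opposite symmetry the theory is chiral, and it is
unique up to charge conjugation. This proves I.

\section{The ${\bf Z}_4$ projection}

In this section we obtain the chiral survivor directly from SQCD and
compare their correlators. The method of inserting projectors is that of
\cite{BJ,schmaltz}; for orientifolds see also \cite{kaku}.

\subsection{\it How to project}

Start from SQCD with $2N_c$ colors and $2F=F_1+F_2$ flavors. Define
\begin{equation}
G=\begin{pmatrix}0&1_{N_c}\\i\,1_{N_c}&0\end{pmatrix},\quad
J_c=\begin{pmatrix}1_{N_c}&0\\0&-1_{N_c}\end{pmatrix},\quad
J_f=\begin{pmatrix}1_{F_1}&0\\0&-1_{F_2}\end{pmatrix},\quad H=iJ_f ,
\end{equation}
and let $\Omega$ act by
\begin{equation}\label{omega}
\begin{array}{llll}
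A_\mu\to-GA_\mu^TG^{-1},&q\to G\tq^T,&\tq\to Hq^TG^{-1},&M\to M^TH,\\[3pt]
\lambda\to iG\lambda^TG^{-1},&\psi\to iG\tpsi^T,&\tpsi\to iH\psi^TG^{-1},&
\chi\to i\chi^TH .
\end{array}
\end{equation}
This is charge conjugation combined with color, flavor and R rotations. It
preserves (\ref{yuk}) and (\ref{pot}) with $k=1$ and $U=0$. Because
$G(G^T)^{-1}=-iJ_c$, its square acts as
\begin{equation}
A_\mu\to J_cA_\mu J_c,\quad\lambda\to-J_c\lambda J_c,\quad
q\to J_cqJ_f,\quad\psi\to-J_c\psi J_f,\quad\ldots
\end{equation}
Thus $\Omega^2$ generates the two-node orbifold, $\Omega$ folds it, and
$\Omega^4=1$.

The invariant gluon is ${\rm diag}(a_\mu,-a_\mu^T)$, and we gauge only its
$SU(N_c)$ part. The fields $\tq$ and $\tpsi$ are determined by $q$ and
$\psi$, and
\begin{equation}
q=\begin{pmatrix}\phi_1&0\\0&\phi_2\end{pmatrix},\quad
\psi=\begin{pmatrix}0&\psi_2\\\psi_1&0\end{pmatrix},\quad
\lambda=\begin{pmatrix}0&\lambda_1\\\lambda_2&0\end{pmatrix},\quad
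\chi=\begin{pmatrix}\chi_1&0\\0&\chi_2\end{pmatrix}.
\end{equation}
Invariance makes $\lambda_1$ and $\chi_2$ symmetric, and $\lambda_2$ and
$\chi_1$ antisymmetric. One independent $F_1\times F_2$ block of $M$
remains. The cubic gauge anomaly is $(N_c+4)-(N_c-4)-F_1+F_2$, so we need
\begin{equation}
F_1=F+4,\qquad F_2=F-4,\qquad \Tr J_f=8 .
\end{equation}
The daughter action is half of the restricted parent action, plus $U$.

By a {\it neutral} operator we mean an $\Omega$-invariant single-trace
operator of the parent with all color and flavor indices contracted. Such
operators are even under the exchange $1\leftrightarrow2$, which is a
symmetry of the daughter's planar diagrams. The odd ones contain an
explicit $J_c$ or $J_f$. An example is $d=|\phi_1|^2-|\phi_2|^2$, whose
square is multiplied by $h_d$.

\subsection{\it Correlators through order $1/N$}

A daughter diagram is a parent diagram with
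$\frac14\sum_{n=0}^3\Omega^n$ inserted on each propagator. Expanding the
sums labels every edge by an element of ${\bf Z}_4$. An odd label
transposes the two index lines and so gives the ribbon a half twist.
Filling in the index loops produces a closed surface, possibly
non-orientable, with Euler number $\chi_E$.

Adding the labels along an oriented path defines a homomorphism from the
first homology of the graph to ${\bf Z}_4$. Its value is odd exactly on the
orientation reversing cycles. An index loop bounds a disk, so its value is
0 or 2. In the first case its trace is $2N_c$ or $2F$, up to a phase. In
the second case we call the loop twisted. Its trace is $\Tr J_c=0$ or
$\Tr J_f=8$, up to a phase, and it loses a power of $N_c$. With the usual
normalization, in which every single-trace vertex and operator carries a
factor $N_c$, a term with $n_{\rm tw}$ twisted loops scales as
$N_c^{\chi_E-n_{\rm tw}}$.

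The key property of the projection is
\begin{equation}\label{parity}
n_{\rm tw}\equiv\chi_E\pmod2 .
\end{equation}
To prove it, add up the homology classes of all index loops. On an
orientable surface the sum is zero. Then $2n_{\rm tw}=0$ in ${\bf Z}_4$,
and $\chi_E$ is even. On a surface with $p$ crosscaps the sum is twice the
sum of the $p$ crosscap cycles. Each of these has an odd value, so
$2n_{\rm tw}=2p$ in ${\bf Z}_4$, and $\chi_E=2-p$. This establishes
(\ref{parity}).

Only even powers of $N_c$ can therefore occur. In particular both
candidates for a $1/N$ correction are absent: the projective plane without
twisted loops, and the sphere with one twisted flavor loop.

The leading terms are spheres without twisted loops. For them the
homomorphism is trivial, so all labels can be removed by using the
invariance of the vertices. Let such a graph have $n_v$ vertices, $n_e$
edges and $n_f$ index loops. The sum over labels gives $4^{n_v-1-n_e}$, the
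halving of the action and operators gives $2^{n_e-n_v}$, and the doubled
index ranges give $2^{n_f}$. The product is $2^{\chi_E-2}=1$. What remains is
exactly the planar diagram of SQCD with $N_c$ colors and $F$ flavors.

We must still include the $d^2$ vertices and the subtraction of the $U(1)$
gluon. Each is a neck which joins two points of the surface, costs a
factor $1/N_c^2$, and inserts a $J$ at both ends. An insertion of $J$
changes whether a loop is twisted. On a component with $n_J$ insertions
(\ref{parity}) therefore becomes
\begin{equation}\label{parityJ}
n_{\rm tw}\equiv\chi_E+n_J\pmod2 .
\end{equation}
The insertions come in pairs, so the total power of $N_c$ stays even. A
leading term with necks would be a tree of spheres without twisted loops.
But a leaf of the tree has $n_J=1$, which (\ref{parityJ}) forbids. The
$U(1)$ subtractions of the parent drop out at leading order as well,
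because no component of the $U(1)$ multiplet is $\Omega$-invariant. Hence,
for any $h_d$ of order one and with the other components of $h$ set to zero,
\begin{equation}\label{equiv}
\langle{\cal O}_1\cdots{\cal O}_n\rangle^{\rm conn}_{\rm daughter}
=\langle{\cal O}_1\cdots{\cal O}_n\rangle^{\rm conn}_{{\rm SQCD}(N_c,F)}
+O(N_c^0)
\end{equation}
for neutral operators, at every order of perturbation theory. The leading
term is of order $N_c^2$, so this is the first half of II. Flavored
operators can be treated by regarding their sources as two-index background
fields, and their planar correlators are inherited in the same way.

We will need one more consequence of (\ref{parityJ}). It correlates odd
powers of $1/N_c$ with odd numbers of $J$'s. It applies also to
counterterm diagrams, whose external legs can be closed with a conjugate
vertex. The beta functions are therefore invariant under
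\begin{equation}\label{flip}
1/N_c\to-1/N_c\quad\mbox{together with}\quad1\leftrightarrow2 .
\end{equation}

\section{The dual pair: chiral $SU(N)$ and $SU(F-N)$}

\subsection{\it Projecting both theories}

The parents are $SU(2N)$ and $SU(2\tN)$ SQCD with $2F$ flavors. Duality
identifies $M^T$ with the electric composite $\tq q$, and $\chi^T$ with
$\tq\psi+\tpsi q$. Under (\ref{omega}) these composites transform exactly
as the magnetic fields do. So $\Omega$ is the same symmetry in the two
descriptions, and neutral operators are mapped to neutral operators.

Let $\sigma_1=1$ and $\sigma_2=-1$, so that $F_a=F+4\sigma_a$. Denote
symmetric and antisymmetric tensors by ${\bf S}$ and ${\bf A}$. The
electric daughter contains left-handed fermions $\lambda_a,\psi_a$ and
scalars $\phi_a$:
\begin{equation}\label{el}
\begin{array}{c|c|cc|c}
&SU(N)&SU(F+4)&SU(F-4)&U(1)^3\\\hline
\lambda_1&{\bf S}&1&1&l_1\\
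\lambda_2&\overline{\bf A}&1&1&l_2\\
\psi_1&\overline\square&\square&1&p_1\\
\psi_2&\square&1&\square&p_2\\
\phi_1&\square&\square&1&l_1+p_1\\
\phi_2&\overline\square&1&\square&l_2+p_2
\end{array}
\end{equation}
The four charges obey one anomaly constraint,
\begin{equation}\label{u}
u_1+u_2=0,\qquad u_a\equiv(N+2\sigma_a)\,l_a+F_ap_a .
\end{equation}
The magnetic daughter contains
\begin{equation}\label{mag}
\begin{array}{c|c|cc|c}
&SU(F-N)&SU(F+4)&SU(F-4)&U(1)^3\\\hline
\hat\lambda_1&{\bf S}&1&1&l_1+2u_1/\tN\\
\hat\lambda_2&\overline{\bf A}&1&1&l_2+2u_2/\tN\\
\hat\psi_1&\overline\square&\overline\square&1&-l_1-p_1-u_1/\tN\\
\hat\psi_2&\square&1&\overline\square&-l_2-p_2-u_2/\tN\\
\hat\phi_1&\square&\overline\square&1&-p_1+u_1/\tN\\
\hat\phi_2&\overline\square&1&\overline\square&-p_2+u_2/\tN\\
\chi_1&1&{\bf A}&1&l_1+2p_1\\
\chi_2&1&1&{\bf S}&l_2+2p_2\\
M&1&\square&\square&l_1+p_1+l_2+p_2
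\end{array}
\end{equation}
We drop the hats in formulas which apply to both theories. With canonical
fields, and up to phases, the interactions are
\begin{align}
{\cal L}_Y={}&\sum_a\sqrt2\left(g\,\phi_a^\dagger\lambda_a\psi_a
+y\,\phi_a\chi_a\psi_a\right)+y\,\psi_1M\psi_2+{\rm h.c.},\label{LY}\\
V={}&\frac{g^2}4\Tr(X_1-X_2)^2
+y^2\left(\Tr X_1X_2+|\phi_1M|^2+|\phi_2M^T|^2\right)
+\frac{g^2}{4N_c}\Big(\frac{h_d}{2\rho}-1\Big)d^2,\label{Vd}
\end{align}
where $X_1=\phi_1\phi_1^\dagger$ and $X_2=\phi_2^*\phi_2^T$. For
$h_d=h_d^*>0$ the potential is a sum of non-negative terms, namely the
$SU(N_c)$ D-term, the F-terms, and $U$.

Applying (\ref{equiv}) on both sides, and Seiberg duality in between, we
conclude that (\ref{el}) and (\ref{mag}) have the same neutral infrared
correlators up to relative order $1/N^2$, under the two assumptions stated
in the introduction. At this accuracy a shift of the dual rank by an amount
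of order one would be visible. The anomalies now give an independent check
that there is no such shift.

\subsection{\it Anomalies and operators at finite $N$}

All triangle anomalies of a set of fermions, including the mixed
gravitational ones, are contained in the terms of degree one and three of
its Chern character $\Tr e^{\cal F}$. We turn on background fields
${\cal F}$ for the global symmetries and for both color groups.

Fix $a$ and suppress this index. Let $C$ be the character of the color
representation of $\phi$, given $U(1)$ charge $l/2$. Let $\hat C$ be that of
$\hat\phi$, with charge $l/2+u/\tN$. Let $E$ be the character of the flavor
fundamental, with charge $p+l/2$. A star will denote conjugation and a prime
the substitution ${\cal F}\to2{\cal F}$. The fermions with label $a$ in
(\ref{el}) and (\ref{mag}) have the characters
\begin{equation}
I=\tfrac12(C^2+\sigma C')+C^*E,\qquad
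\hat I=\tfrac12(\hat C^2+\sigma\hat C')+\hat C^*E^*+\tfrac12(E^2-\sigma E').
\end{equation}
Separate every character into its parts of even and odd degree. Conjugation
reverses the sign of the odd part. Multiplying out gives the identity
\begin{equation}\label{anom}
(I-\hat I)_{\rm odd}=YZ+\tfrac\sigma2Z'+(C^*\hat C)_{\rm odd},
\end{equation}
where $Y=(C+\hat C-E)_{\rm even}$ and $Z=(C-\hat C+E)_{\rm odd}$. Their lowest
terms are
\begin{equation}
Y_0=N+\tN-F_a=-4\sigma,\qquad
Z_1=\tfrac12(N-\tN+F_a)\,l+F_ap-u=0 .
\end{equation}
Through degree three, the first two terms of (\ref{anom}) are therefore
$-4\sigma Z_3+4\sigma Z_3=0$.

The last term of (\ref{anom}) is the anomaly of a bifundamental of the two
color groups with charge $u_a/\tN$. By (\ref{u}), the bifundamentals for
$a=1$ and $a=2$ are conjugate, so they cancel. Thus the electric and magnetic
anomaly polynomials are equal. Each is independent of the other theory's
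gauge field, so all anomalies involving gauge fields vanish too. This
completes the proof of II. Two of the three $U(1)$'s are odd under
$1\leftrightarrow2$ and are not neutral currents of the parent, so their
matching does not follow from (\ref{equiv}).

The mesons and mesinos map as $\phi_1\phi_2\leftrightarrow M$ and
$\phi_a\psi_a\leftrightarrow\chi_a$, with the flavor symmetry shown in
(\ref{mag}). The scalar baryons also have partners with the same quantum
numbers at finite $N$:
\begin{equation}
\phi_1^N\ \leftrightarrow\ \hat\phi_1^{\tN}\,(\chi_1^\dagger)^2,\qquad
\phi_2^N\ \leftrightarrow\ \hat\phi_2^{\tN-4}\,\hat\lambda_2^2 .
\end{equation}
The operators on the right have $\tN+4\sigma_a=F_a-N$ antisymmetrized
antifundamental flavor indices. This is equivalent to $N$ antisymmetrized
fundamental indices. By (\ref{mag}) their charges are
$u_a-(\tN+4\sigma_a)p_a-2\sigma_al_a=N(l_a+p_a)$, as required.

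\subsection{\it Fixed points at finite $N$}

At finite $N$ all couplings allowed by the symmetries run independently. At
any loop order their beta functions are polynomial in the couplings and in
$1/N_c$. By the implicit function theorem, a planar zero continues to a real
zero at large finite $N$ provided that none of its exponents vanishes. We
now compute these exponents.

In the planar theory at weak coupling the stability matrix is block
triangular. We can therefore treat the Yukawa, single-trace quartic, gauge
and double-trace couplings in turn. Yukawa phases and the vacuum angle can be
rotated away. Fermion masses and cubic scalar couplings are forbidden by the
symmetries. A positive exponent means infrared attraction.

{\it Yukawa couplings.} Replace the squares of the gluino, mesino and meson
couplings in (\ref{LY}) by $g^2v_a$, $g^2\eta_a$ and $g^2\eta_0$. In units of
$\alpha$, the Yukawa contributions to the anomalous dimensions are
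\begin{equation}
\gamma_{\phi_a}=v_a+\rho\eta_a,\quad
\gamma_{\psi_a}=\tfrac12(v_a+\rho\eta_a+\rho\eta_0),\quad
\gamma_{\lambda_a}=\rho v_a,\quad\gamma_{\chi_a}=\eta_a,\quad\gamma_M=\eta_0 .
\end{equation}
For the three types of vertex the gauge terms of \cite{MV} are $-\frac92$,
$-\frac32$ and $-3$, and the Yukawa vertex corrections are $-2\rho\eta_a$,
$-2v_a$ and $0$. Hence
\begin{align}
d\ln v_a/d\tau&=(2\rho+3)v_a-\rho\eta_a+\rho\eta_0-9-2b,\nonumber\\
d\ln\eta_a/d\tau&=-v_a+(3\rho+2)\eta_a+\rho\eta_0-3-2b,\\
d\ln\eta_0/d\tau&=v_1+v_2+\rho(\eta_1+\eta_2)+(2\rho+2)\eta_0-6-2b .\nonumber
\end{align}
The inherited values $v_a=1$, $\eta_a=\eta_0=\zeta$ are stationary. Divide the
two $v_a$ equations by $\rho$. The coefficient matrix is then symmetric and
irreducibly diagonally dominant, and so positive definite. The stability
matrix is this matrix times a positive diagonal one, so all its exponents are
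positive. The same holds in the electric theory, where only the $v_a$ occur.

{\it Single-trace quartics.} The general potential is
\begin{equation}
g^2\Big[\tfrac12\sum_{a,a'}f_{aa'}\Tr X_aX_{a'}+\kappa_1|\phi_1M|^2
+\kappa_2|\phi_2M^T|^2+\tfrac12\kappa_0\Tr(MM^\dagger)^2\Big].
\end{equation}
Set $\rho=3$ and give the Yukawa couplings their inherited values. The
single-trace part of (\ref{cw}) is then
\begin{align}
df_{aa}/d\tau&=8f_{aa}^2+6f_{12}^2+6\kappa_a^2+(12\zeta-2)f_{aa}
+\tfrac32-4(1+3\zeta^2),\nonumber\\
df_{12}/d\tau&=6f_{12}(f_{11}+f_{22})+2f_{12}^2+(12\zeta-2)f_{12}+\tfrac32,\nonumber\\
d\kappa_a/d\tau&=2\kappa_a(f_{aa}+3\kappa_a+3\kappa_0)+(8\zeta-1)\kappa_a-4\zeta,\\
d\kappa_0/d\tau&=2\kappa_1^2+2\kappa_2^2+12\kappa_0^2+4\zeta\kappa_0-4\zeta^2 .\nonumber
\end{align}
The quadratic terms are scalar loops, and the linear terms come from
(\ref{gam}). The positive constants are vector loops and the negative ones are
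fermion boxes. The inherited values are $f_{aa}=\frac12$,
$f_{12}=\zeta-\frac12$, $\kappa_a=\zeta$, $\kappa_0=0$. They are stationary
for both $\zeta=0$ and $\zeta=\frac27$, as they must be.

In the variables $(f_{11},f_{22},f_{12})$ and
$(f_{11},f_{22},f_{12},\kappa_1,\kappa_2,\kappa_0)$, the electric and magnetic
stability matrices are
\begin{equation}
\begin{pmatrix}6&0&-6\\0&6&-6\\-3&-3&2\end{pmatrix},\qquad
\frac17\begin{pmatrix}66&0&-18&24&0&0\\0&66&-18&0&24&0\\-9&-9&46&0&0&0\\
4&0&0&40&0&12\\0&4&0&0&40&12\\0&0&0&8&8&8\end{pmatrix}.
\end{equation}
The first has eigenvalues $6$ and $4\pm2\sqrt{10}$, so exactly one electric
quartic is relevant. (The scalar operators of the electric parent were studied
in \cite{PSD}.) The second is strictly diagonally dominant with the weights
$(1,1,1,1,1,\frac52)$. By Gershgorin's theorem its eigenvalues have positive
real parts.

{\it Gauge coupling.} At $\rho=3-\epsilon$ the inherited beta function is
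$d\alpha/dt=-2\alpha^2(\epsilon+6\gamma)$ to leading order \cite{NSVZ}. Here
$\gamma=(3\zeta-1)\alpha$ is the anomalous dimension of the quark superfield.
The zero and its exponent are
\begin{equation}
\alpha_*=\frac\epsilon{6(1-3\zeta)},\qquad\beta'_*=2\epsilon\alpha_*>0 .
\end{equation}

{\it Double-trace quartics.} By large $N$ factorization their exponents are
sums of two anomalous dimensions of bilinears. The neutral bilinears are the
lowest components of the non-conserved current multiplets of SQCD. The
anomalous dimension of the Konishi multiplet is $\beta'_*$ \cite{AGJ}. The
magnetic theory has a second neutral bilinear, for which (\ref{GS}) gives
$2\zeta(2\rho+1)\alpha_*=4\alpha_*$.

The remaining bilinear is $d$. Its counterpart in SQCD belongs to the baryon
current multiplet and has dimension exactly two, which would give a vanishing
exponent. In the daughter, (\ref{hd}) gives instead
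\begin{equation}
\Delta_d=2+\alpha_*h_d^*=
\begin{cases}2+2\epsilon/\sqrt3+O(\epsilon^2)&\mbox{electric,}\\[2pt]
2+2\sqrt{53/3}\;\epsilon+O(\epsilon^2)&\mbox{magnetic.}\end{cases}
\end{equation}
All double-trace exponents are thus positive.

No exponent vanishes, so for fixed small $\epsilon$ both Banks-Zaks zeros
persist at all sufficiently large $N$. At the electric end the relevant
couplings are the two squark masses and one quartic. At the magnetic end they
are the masses of $\hat\phi_1$, $\hat\phi_2$ and $M$. Both ends have three, of
which two are even and one is odd under $1\leftrightarrow2$. This is what one
expects if a single family of fixed points joins them and no symmetric
operator crosses marginality.

The planar potential (\ref{Vd}) retains the mesonic flat directions of the
parent, and these are tilted at order $1/N^2$. We do not claim that the tilt
is upward. An expansion of the one-loop equations, which we do not reproduce,
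indicates that at the electric end it is not. The conformal vacuum would then
be only metastable at finite $N$.

{\it The free magnetic phase.} Here we can say more. Let $b>0$ be small. By
continuity the Yukawa and single-trace exponents of the ratios to $\alpha$ are
still positive. On the neutral bilinears $\Sigma=0$, and $\Lambda$ has the
eigenvalues $\rho+1$ and $-b$. The eigenvector for $-b$ is
$(1,1,-2\sqrt\rho)$. Along it we choose the root $h=2b$ of (\ref{ric}) in
place of $h=0$. This adds to (\ref{Vd}) the marginally irrelevant term
\begin{equation}\label{extra}
\frac{b\,g^2}{4F(2\rho+1)}\left(|\phi_1|^2+|\phi_2|^2-2|M|^2\right)^2 .
\end{equation}
Now $h+\Lambda$ has the positive eigenvalues $\rho+1$, $b$ and $h_d^*-b$. The
ray is therefore attractive in every direction, and it remains so at large
finite $N$. An open set of couplings flows along it to $\alpha=0$.

To see that the potential on this ray is positive, define
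\begin{equation}
{\cal P}=\Tr X_1^2+\Tr X_2^2+|\phi_1M|^2+|\phi_2M^T|^2+|M|^4/\tN .
\end{equation}
Since $\zeta<\frac12$, we have
$\frac14\Tr(X_1-X_2)^2+\zeta\Tr X_1X_2\ge\frac\zeta2(\Tr X_1^2+\Tr X_2^2)$.
The $d^2$ term of (\ref{Vd}) is non-negative, because $h_d^*>2\rho$ near
$\rho=3$. The term (\ref{extra}) controls $|M|^4/\tN$, because
$|\phi_a|^4\le\tN\Tr X_a^2$. With the planar couplings we therefore have
$V\ge c_0\,g^2{\cal P}$, where $c_0>0$ is independent of $N$.

At finite $N$ the couplings $f_{aa'}$, $\kappa_a$ and $h$ shift by $O(1/N)$.
This changes $V$ by at most $O(1/N)\,g^2{\cal P}$. The coupling $\kappa_0$
needs more care, since $\Tr(MM^\dagger)^2$ can be as large as $\tN{\cal P}$.
But $\kappa_0$ is even under $1\leftrightarrow2$, and the ray is locally
unique. The symmetry (\ref{flip}) then implies $\kappa_0=O(1/N^2)$, so this
term is also bounded by $O(1/N)\,g^2{\cal P}$. Hence $V>0$ away from the origin
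for all sufficiently large $N$. This completes the proof of III.

\begin{thebibliography}{99}

\bibitem{seiberg} N. Seiberg, ``Electric-Magnetic Duality in Supersymmetric
Non-Abelian Gauge Theories,'' Nucl. Phys. B435, 129 (1995), hep-th/9411149.

\bibitem{schmaltz} M. Schmaltz, ``Duality of Non-Supersymmetric Large N Gauge
Theories,'' Phys. Rev. D59, 105018 (1999), hep-th/9805218.

\bibitem{KS} S. Kachru and E. Silverstein, ``4d Conformal Field Theories and
Strings on Orbifolds,'' hep-th/9802183.

\bibitem{BJ} M. Bershadsky and A. Johansen, ``Large N Limit of Orbifold Field
Theories,'' hep-th/9803249.

\bibitem{AK} A. Armoni and B. Kol, ``Non-Supersymmetric Large N Gauge Theories
from Type 0 Brane Configurations,'' hep-th/9906081.

\bibitem{KUY} P. Kovtun, M. \"Unsal and L.G. Yaffe, hep-th/0411177;
M. \"Unsal and L.G. Yaffe, hep-th/0608180.

\bibitem{early} A.A. Tseytlin and K. Zarembo, hep-th/9902095;
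C. Cs\'aki, W. Skiba and J. Terning, hep-th/9906057;
A. Adams and E. Silverstein, hep-th/0103220.

\bibitem{DKR} A. Dymarsky, I.R. Klebanov and R. Roiban, ``Perturbative Search
for Fixed Lines in Large N Gauge Theories,'' hep-th/0505099; ``Perturbative
Gauge Theory and Closed String Tachyons,'' hep-th/0509132.

\bibitem{PR} E. Pomoni and L. Rastelli, ``Large N Field Theory and AdS
Tachyons,'' arXiv:0805.2261.

\bibitem{liendo} P. Liendo, ``Orientifold Daughter of ${\cal N}=4$ SYM and
Double-Trace Running,'' arXiv:1107.3125.

\bibitem{AIMN} A. Armoni, D. Isra\"el, G. Moraitis and V. Niarchos,
``Non-Supersymmetric Seiberg Duality, Orientifold QCD and Non-Critical
Strings,'' arXiv:0801.0762.

\bibitem{ASV} A. Armoni, M. Shifman and G. Veneziano, ``Exact Results in
Non-Supersymmetric Large N Orientifold Field Theories,'' hep-th/0302163.

\bibitem{armoni} A. Armoni, ``Non-Supersymmetric Brane Configurations, Seiberg
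Duality and Dynamical Symmetry Breaking,'' arXiv:1310.2027.

\bibitem{HT} A. Hook and G. Torroba, ``S-duality of Nonsupersymmetric Gauge
Theories,'' arXiv:1309.5948.

\bibitem{KOT} A. Karasik, K. \"Onder and D. Tong, ``Chiral Gauge Dynamics:
Candidates for Non-Supersymmetric Dualities,'' arXiv:2208.07842.

\bibitem{ILS} K. Intriligator, R.G. Leigh and M.J. Strassler, hep-th/9506148;
K. Landsteiner, E. Lopez and D.A. Lowe, hep-th/9801002.

\bibitem{AS} A. Armoni and M. Shifman, ``A Chiral SU(N) Gauge Theory Planar
Equivalent to Super-Yang-Mills,'' arXiv:1202.1657.

\bibitem{BZ} T. Banks and A. Zaks, Nucl. Phys. B196, 189 (1982).

\bibitem{CW} S. Coleman and E. Weinberg, Phys. Rev. D7, 1888 (1973).

\bibitem{MV} M.E. Machacek and M.T. Vaughn, Nucl. Phys. B222, 83 (1983);
B236, 221 (1984); B249, 70 (1985).

\bibitem{kaku} Z. Kakushadze, ``Gauge Theories from Orientifolds and Large N
Limit,'' hep-th/9803214.

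\bibitem{PSD} D. Poland and D. Simmons-Duffin, ``N=1 SQCD and the Transverse
Field Ising Model,'' arXiv:1104.1425.

\bibitem{NSVZ} V.A. Novikov, M.A. Shifman, A.I. Vainshtein and V.I. Zakharov,
Nucl. Phys. B229, 381 (1983).

\bibitem{AGJ} D. Anselmi, M.T. Grisaru and A. Johansen, ``A Critical Behaviour
of Anomalous Currents, Electric-Magnetic Universality and CFT$_4$,''
hep-th/9601023; see also M. Shifman and R. Zwicky, arXiv:2310.16449.

\end{thebibliography}
\end{document}
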